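# Longest path transversals in graphs of bounded mim-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{lpt}(G)$ be the least number of vertices needed to meet every longest path of a graph $G$. We show that every connected graph of mim-width at most $w\ge 1$ satisfies $\operatorname{lpt}(G)\le 6w-2$. The known bounds in terms of treewidth thus extend, up to a constant factor, to clique-width, rank-width and many classes of intersection graphs. We also bound $\operatorname{lpt}(G)$ linearly in the asteroidal number. Finally, we prove that $\operatorname{lpt}(G)=1$ when $G$ is a connected distance-hereditary graph or a connected substar graph. The last result answers a question of Cerioli, Fernandes, Gómez, Gutiérrez and Lima.

## I. Introduction

Gallai asked in 1966 whether the longest paths of a connected graph always have a vertex in common. Walther [22] showed that they need not. The answer is nevertheless positive for split graphs [11], circular arc graphs [1, 10], dually chordal graphs [9], series-parallel graphs [4] and $2K_2$-free graphs [7]. Cerioli, Fernandes, Gómez, Gutiérrez and Lima [3] added bipartite permutation graphs and full substar graphs to this list, and asked about biconvex graphs and arbitrary substar graphs, among other classes.

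The quantitative form of the question concerns $\operatorname{lpt}(G)$, the smallest size of a vertex set meeting all longest paths, and its analogue $\operatorname{lct}(G)$ for longest cycles. Norin, Steiner, Thomassé and Wollan [16] proved that $\operatorname{lpt}(G)\le\sqrt{8n}$ for connected graphs on $n$ vertices. Nikabadi, Rotenberg and Wulf [15] proved that deciding whether $\operatorname{lpt}(G)=1$ is $\Theta_2^p$-complete.

Bounds independent of $n$ are known under structural assumptions. Rautenbach and Sereni [20] proved that $\operatorname{lpt}(G)\le\operatorname{tw}(G)+1$, and this was lowered to $\operatorname{tw}(G)$ in [3]. These results rely on small separators, so they give little for dense graphs, which have been handled one class at a time. For chordal graphs there are bounds in terms of the clique number [3, 8] and the leafage [14]. De Lima, Nikabadi and Rzążewski [13] gave constant bounds for $H$-graphs and for several classes with forbidden induced subgraphs.

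We show that small separators are not needed. It is enough that the cuts of a decomposition have no large induced matching, which is what Vatshelle's *mim-width* [21] measures. This parameter is bounded whenever treewidth, clique-width or rank-width is bounded. It is also bounded on interval graphs, circular arc graphs and $H$-graphs, where those three parameters are not. To our knowledge, no bound on $\operatorname{lpt}$ in terms of mim-width, or even clique-width, has appeared before.

For a connected graph $G$ and an integer $w\ge1$, we prove that:

- $\operatorname{lpt}(G)\le 6w-2$ if $G$ has mim-width at most $w$.
- $\operatorname{lpt}(G)\le 4w-2$ if $G$ has linear mim-width at most $w$. In particular, $\operatorname{lpt}(G)\le2$ for convex graphs, and hence for biconvex graphs.
- $\operatorname{lpt}(G)\le 7a-9$ if $G$ has asteroidal number at most $a$, where $a\ge2$.
- $\operatorname{lpt}(G)=1$ if $G$ is distance-hereditary, that is, if $G$ has rank-width at most one.
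- $\operatorname{lpt}(G)=1$ if $G$ is a substar graph.

The first four statements also hold for $\operatorname{lct}(G)$ when $G$ is 2-connected.

Several ingredients come from earlier work. Locating a central node of a decomposition tree is the Helly-type argument of [3, 20]. Lengthening a path through a few well-placed vertices that it misses is used in [3], in the glue vertices of [14], and in the domination arguments of [13]. Proposition 3 is an observation of Belmonte and Vatshelle [2], and the way we join the components of a dominating set goes back to Duchet and Meyniel [5]. The new points are to dominate *both ends of every edge of a cut*, and the balancing lemma of Section V.

Section II fixes the notation and collects basic facts. Sections III and IV contain the general bounds. Sections V and VI treat distance-hereditary graphs and substar graphs. Section VII lists what we leave unresolved.

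## II. Definitions and notation

Graphs are finite and simple. The length $|P|$ of a path $P$ is its number of edges. We assume throughout that $G$ has at least one edge. We use two standard facts: two longest paths of a connected graph intersect, and two longest cycles of a 2-connected graph share at least two vertices (see [14] for the latter).

A path or cycle $F$ of $G$ is *saturated* if it has an edge, and no edge $ab$ of $F$ can be replaced by an $a$–$b$ path of length at least two whose inner vertices lie outside $F$. Longest paths and longest cycles are saturated. For a family $\mathcal F$ of subgraphs, $\tau(\mathcal F)$ is the least size of a vertex set meeting every member, and $\nu(\mathcal F)$ is the largest number of pairwise disjoint members.

Given a partition of $V(G)$, an edge is *crossing* if its ends lie in different parts. The *frontier* of the partition is the set of ends of crossing edges. A subgraph *crosses* the partition if it contains a crossing edge. A set $D$ *dominates* a set $S$ if every vertex of $S\setminus D$ has a neighbor in $D$.

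For $A\subseteq V(G)$, write $\bar A=V(G)\setminus A$. We denote by $\operatorname{mim}(A)$ the largest size of an induced matching in the bipartite graph formed by the edges between $A$ and $\bar A$.

A *branch decomposition* of $G$ is a tree whose inner nodes have degree three and whose leaves are the vertices of $G$. Deleting an edge of the tree splits $V(G)$ into two sets, which we call *sides*. Deleting an inner node splits $V(G)$ into three sides, the *tripartition* at that node. Every side with more than one vertex is the disjoint union of two smaller sides.

The *mim-width* of $G$ is the least $w$ for which some branch decomposition has $\operatorname{mim}(A)\le w$ for all sides $A$. The *linear mim-width* is the least $w$ for which some ordering of $V(G)$ has $\operatorname{mim}(A)\le w$ for all initial segments $A$. The *rank-width* is defined like the mim-width, with $\operatorname{mim}(A)$ replaced by the rank over $\mathrm{GF}(2)$ of the $A\times\bar A$ submatrix of the adjacency matrix.

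**Proposition 1.** *Fix a branch decomposition of $G$, and let $\mathcal F$ be a nonempty family of connected subgraphs, each with an edge. Then one of the following holds:*

*(a) some vertex belongs to every member of $\mathcal F$;*

*(b) there are a member $F_0$ and an inner node such that every member meeting $F_0$ crosses the tripartition at that node.*

*Proof.* Root the tree at a leaf $r$. For a node $t\neq r$, let $V_t$ be the set of leaves in the subtree rooted at $t$. If no $V_t$ contains a member, then every member contains $r$, and (a) holds.

Otherwise choose $t$ as far from $r$ as possible such that $V_t$ contains a member $F_0$. Since $F_0$ has an edge, $t$ is an inner node. Let $t_1,t_2$ be its children. A member that meets $F_0$ meets $V_{t_1}\cup V_{t_2}$, and by the choice of $t$ it is contained in neither set. As it is connected, it crosses the tripartition at $t$. ∎

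**Proposition 2.** *Let $P$ and $Q$ be longest paths of a connected graph whose only common vertex is $v$. Then every longest path contains $v$.*

*Proof.* Let $L=|P|=|Q|$. The vertex $v$ is the midpoint of both paths, for otherwise the longer half of $P$ and the longer half of $Q$ would form a longer path.

Suppose that a longest path avoids $v$. It meets both $P$ and $Q$, so it has a subpath $Z$ from some $p\in P-v$ to some $q\in Q-v$ with no inner vertex in $P\cup Q$. Let $d_p$ be the distance from $v$ to $p$ along $P$, and let $d_q$ be the distance from $v$ to $q$ along $Q$. By symmetry, assume that $d_p\ge d_q$.

Follow $P$ from one end, through $v$, to $p$. Then follow $Z$, and then follow $Q$ from $q$ away from $v$. This path has length $L/2+d_p+|Z|+L/2-d_q>L$, a contradiction. ∎

**Proposition 3** (cf. [2])**.** *For every $A\subseteq V(G)$ there is a set $D_A\subseteq A$ with $|D_A|\le\operatorname{mim}(A)$ such that:*

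*(i) every vertex of $\bar A$ with a neighbor in $A$ has a neighbor in $D_A$;*

*(ii) every vertex of $D_A$ has a neighbor in $\bar A$.*

*Proof.* Let $D_A$ be an inclusion-minimal subset of $A$ satisfying (i). By minimality, each $d\in D_A$ has a neighbor $d'\in\bar A$ that is adjacent to no other vertex of $D_A$. This gives (ii). The edges $dd'$ form an induced matching in the bipartite graph between $A$ and $\bar A$, which gives the bound. ∎

## III. Graphs of bounded mim-width

The first lemma holds for every graph and every partition. The transversal that it produces need not be a separator.

**Lemma 4.** *Suppose that a nonempty set $D_0$ dominates the frontier of a partition of $V(G)$, and that $G[D_0]$ has at most $c$ components. Then some set of at most $|D_0|+2(c-1)$ vertices meets every saturated path or cycle that crosses the partition.*

*Proof.* Start with $D=D_0$. Call a crossing edge $ab$ *bad* if $a,b\notin D$ and no component of $G[D]$ contains both a neighbor of $a$ and a neighbor of $b$.

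If $ab$ is bad, then $a$ and $b$ have neighbors in different components of $G[D]$, because $D$ dominates the frontier. Adding $a$ and $b$ to $D$ therefore decreases the number of components. After at most $c-1$ such steps there is no bad edge.

Now let $F$ be a path or cycle that avoids $D$ and contains a crossing edge $ab$. Some component of $G[D]$ contains a neighbor of $a$ and a neighbor of $b$. Hence $ab$ can be replaced by a path through that component, and $F$ is not saturated. ∎

**Lemma 5.** *Let $V_1,\dots,V_k$ be a partition of $V(G)$, where $k\ge2$ and $\operatorname{mim}(V_i)\le w$ for all $i$, with $w\ge1$. Then some set of at most $kw+2\lfloor kw/2\rfloor-2$ vertices meets every saturated path or cycle that crosses the partition.*

*Proof.* We may assume that there is a crossing edge. Let $D_0$ be the union of the sets $D_{V_i}$ given by Proposition 3. Then $|D_0|\le kw$.

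A vertex of the frontier has a neighbor in some part $V_j$ other than its own, so by (i) it has a neighbor in $D_{V_j}$. Thus every vertex of the frontier has a neighbor in $D_0$. By (ii), $D_0$ is itself contained in the frontier. So $G[D_0]$ has no isolated vertex, and it has at most $\lfloor kw/2\rfloor$ components. Lemma 4 finishes the proof. ∎

We can now prove the main result, in the form of a packing and covering inequality.

**Theorem 6.** *Let $G$ have mim-width at most $w\ge1$, and let $\mathcal F$ be any family of saturated paths and cycles of $G$. Then*
$$\tau(\mathcal F)\ \le\ \bigl(3w+2\lfloor 3w/2\rfloor-2\bigr)\,\nu(\mathcal F)\ \le\ (6w-2)\,\nu(\mathcal F).$$

*Proof.* We use induction on $\nu(\mathcal F)$. The empty family needs no vertices. Otherwise apply Proposition 1 to a branch decomposition of mim-width at most $w$. In case (a), $\tau(\mathcal F)=1$.

In case (b), Lemma 5 with $k=3$ gives a set of at most $3w+2\lfloor3w/2\rfloor-2$ vertices that meets every member intersecting $F_0$. The members disjoint from $F_0$ form a family with packing number at most $\nu(\mathcal F)-1$, to which the induction hypothesis applies. ∎

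**Corollary 7.** *Let $G$ have mim-width at most $w\ge1$. If $G$ is connected, then $\operatorname{lpt}(G)\le6w-2$. If $G$ is 2-connected, then $\operatorname{lct}(G)\le6w-2$. For $w=1$, both bounds improve to $3$.*

*Proof.* In each case the relevant family has $\nu=1$. ∎

An induced matching of size $w$ across a cut gives a $w\times w$ identity submatrix, so mim-width is at most rank-width. Rank-width is at most clique-width [19] and at most $\operatorname{tw}(G)+1$ [18].

Belmonte and Vatshelle [2] showed that mim-width is at most $k$ for $k$-trapezoid graphs and graphs of Dilworth number $k$. They also showed that it is at most $2k$ for circular $k$-trapezoid graphs and $k$-polygon graphs, and at most $2$ for circular permutation graphs.

An *$H$-graph* is an intersection graph of connected subgraphs of a subdivision of $H$. Fomin, Golovach and Raymond [6] showed that it has mim-width at most $2|E(H)|+1$. These facts give the following.

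**Corollary 8.** *For a connected graph $G$, the number $\operatorname{lpt}(G)$ is at most:*

- *$6k-2$, if $G$ has rank-width, clique-width or Dilworth number at most $k$, or is a $k$-trapezoid graph;*
- *$12k-2$, if $G$ is a circular $k$-trapezoid graph or a $k$-polygon graph;*
- *$10$, if $G$ is a circular permutation graph;*
- *$12|E(H)|+4$, if $G$ is an $H$-graph.*

*The same bounds hold for $\operatorname{lct}(G)$ if $G$ is 2-connected.*

## IV. Linear orderings and asteroidal number

For a linear ordering, a single cut suffices.

**Lemma 9.** *Fix an ordering of $V(G)$. Let $\mathcal F$ be the family of longest paths of a connected graph $G$, or of longest cycles of a 2-connected graph $G$. Then either some vertex lies in all members of $\mathcal F$, or there is an initial segment $A$ such that all members cross $(A,\bar A)$.*

*Proof.* Take the shortest initial segment that contains a member $P$. Write it as $A\cup\{v\}$, where $v$ is its last vertex. No member lies inside $A$. If no member lies inside $\bar A$, then all members cross $(A,\bar A)$.

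Otherwise some member $Q$ lies inside $\bar A$, and $v$ is the only common vertex of $P$ and $Q$. This cannot happen for cycles. For paths, Proposition 2 applies. ∎

**Theorem 10.** *Let $G$ have linear mim-width at most $w\ge1$. If $G$ is connected, then $\operatorname{lpt}(G)\le4w-2$. If $G$ is 2-connected, then $\operatorname{lct}(G)\le4w-2$.*

*Proof.* Combine Lemma 9 with Lemma 5 for $k=2$. ∎

A bipartite graph with classes $X$ and $Y$ is *convex* if $X$ can be ordered so that the neighborhood of each $y\in Y$ is an interval. Every biconvex graph is convex.

**Corollary 11.** *Every connected convex graph $G$ satisfies $\operatorname{lpt}(G)\le2$.*

*Proof.* List $X$ in its order, and place each $y\in Y$ after its last neighbor and before the next vertex of $X$. Let $A$ be an initial segment. Every crossing edge joins a vertex of $A\cap X$ to a vertex $y\in\bar A\cap Y$, and the neighbors of such a $y$ in $A$ form a final segment of $A\cap X$. These neighborhoods are nested, so $\operatorname{mim}(A)\le1$. Now apply Theorem 10. ∎

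Lemma 4 needs only a small dominating set, so it also applies to some classes of unbounded mim-width.

A set $S$ is *asteroidal* if, for each $s\in S$, the set $S\setminus\{s\}$ lies in one component of $G-N[s]$. The *asteroidal number* is the largest size of such a set. A *dominating target* is a set $R$ such that every connected vertex set containing $R$ dominates $V(G)$. Kloks, Kratsch and Müller [12] proved that every connected graph has a dominating target whose size is at most its asteroidal number.

**Theorem 12.** *Let $G$ have asteroidal number at most $a$, where $a\ge2$. If $G$ is connected, then $\operatorname{lpt}(G)\le7a-9$. If $G$ is 2-connected, then $\operatorname{lct}(G)\le7a-9$.*

*Proof.* Let $R$ be a dominating target of size at most $a$, and fix $r\in R$. Choose a shortest path from $r$ to each other vertex of $R$; if $R=\{r\}$, take the one-vertex path instead. The union $U$ of these at most $a-1$ paths dominates $V(G)$.

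Order $V(G)$ by distance from $r$. By Lemma 9, we may assume that all longest paths, or all longest cycles, cross $(A,\bar A)$ for some initial segment $A$. Let $i$ be the distance from $r$ to the last vertex of $A$.

Every vertex of the frontier has distance between $i-1$ and $i+1$ from $r$. The frontier is therefore dominated by the set $D_0$ of vertices of $U$ at distance between $i-2$ and $i+2$ from $r$. Each chosen path contributes at most five consecutive vertices to $D_0$. So $|D_0|\le5(a-1)$, and $G[D_0]$ has at most $a-1$ components. Lemma 4 gives a transversal of size at most $5(a-1)+2(a-2)=7a-9$. ∎

## V. Distance-hereditary graphs

A graph is *distance-hereditary* if each of its induced paths is a shortest path. Oum [17] proved that these are exactly the graphs of rank-width at most one. In this section, $G$ is a connected distance-hereditary graph, with a fixed branch decomposition in which every cut has rank at most one.

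For a side $A$, let $T(A)$ be the set of vertices of $A$ with a neighbor in $\bar A$. The rank condition says that all vertices of $T(A)$ have the same neighbors in $\bar A$. This has two consequences.

- **(D1)** If two disjoint sides $A'$ and $A''$ are joined by an edge, then every vertex of $T(A')$ is adjacent to every vertex of $T(A'')$.
- **(D2)** If $A'\subseteq A$ are sides and $T(A)$ meets $A'$, then $T(A')\subseteq T(A)$.

The plan is to cut two longest paths along a cut, add one missed vertex to each, and redistribute the pieces into two paths.

A *system* in a side $A$ is a possibly empty set of disjoint paths of $G[A]$ whose ends are marked *open* or *closed*. We require that all open ends lie in $T(A)$ and that every path has an open end. A path with one vertex is regarded as having two ends. Let $o(F)$ and $c(F)$ be the numbers of open and closed ends of a system $F$. They have the same parity.

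We consider ordered pairs $(F_1,F_2)$ of systems in $A$; the two systems may overlap. A pair is *balanced* if
$$|o(F_1)-o(F_2)|\le2\qquad\text{and}\qquad|c(F_1)-c(F_2)|\le1.$$
In a balanced pair, the difference of closed ends is $0$ when the difference of open ends is even, and it is $\pm1$ otherwise.

Two pairs are *equivalent* if they have the same total number of open ends, the same total number of closed ends, and each vertex is covered the same number of times by both pairs.

**Lemma 13.** *Let $A'$ and $A''$ be disjoint sides joined by an edge. Let $F'$ and $F''$ be systems in $A'$ and $A''$ with at most two closed ends in total. Suppose that*
$$0\le j\le\min\{o(F'),o(F'')\}\qquad\text{and}\qquad o(F')+o(F'')>2j.$$
*Then we can add $j$ edges, each using up one open end in $A'$ and one in $A''$, so that the result is a set of disjoint paths, each with an open end.*

*Proof.* Add the edges one at a time. Before each step, there are at least three open ends, with at least one in each of $A'$ and $A''$. At most two paths have a closed end, so some path $Z$ has two open ends.

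If the ends of $Z$ lie in the same side, take an open end in the other side. If they lie in different sides, take any third open end. In both cases we have an open end of a path other than $Z$, together with an end of $Z$ in the opposite side. These two ends are adjacent by (D1). Joining them gives a path that still has an open end. ∎

**Lemma 14.** *Every pair of systems in a side $A$ with at most four closed ends in total is equivalent to a balanced pair.*

*Proof.* We use induction on $|A|$, after disposing of three easy cases.

If one system is empty, we redistribute the paths of the other. First share the paths with a closed end as evenly as possible. Then share the remaining paths as evenly as possible, giving a leftover path to a system with the fewest open ends. The result is balanced.

If both systems are nonempty and there are only two open ends in total, then each system is a single path with one open end, and the pair is balanced. If both are nonempty and $|A|=1$, then each system has $(o,c)\in\{(2,0),(1,1)\}$, and again the pair is balanced.

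So assume that $A$ is the disjoint union of sides $A'$ and $A''$, and that the pair has at least three open ends. Let $J'$ and $J''$ be the numbers of open ends lying in $A'$ and $A''$. Thus $J'+J''\ge3$. Let $J$ be the number of edges between $A'$ and $A''$ used by the two systems, counted with multiplicity.

Delete these $J$ edges and mark the new ends open. We obtain a pair of systems in $A'$ with $J+J'$ open ends, and a pair in $A''$ with $J+J''$ open ends. By induction, replace them by equivalent balanced pairs $(F_1',F_2')$ and $(F_1'',F_2'')$. Put
$$p=o(F_1')-o(F_2'),\qquad q=o(F_1'')-o(F_2'').$$
Then $|p|\le\min\{2,J+J'\}$ and $p\equiv J+J'\pmod 2$. The same holds for $q$ with $J''$ in place of $J'$. Interchanging the two systems of a pair changes the sign of $p$ or of $q$.

*Claim.* After suitable interchanges, the numbers $c(F_1')+c(F_1'')$ and $c(F_2')+c(F_2'')$ differ by at most one, and there are integers $x,y,z$ with $x\equiv J\pmod 2$ and
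$$x+y=p,\quad x+z=q,\quad |y+z|\le2,\quad |x|\le J,\quad|y|\le J',\quad|z|\le J''.\tag{1}$$

*Case 1. Both $p$ and $q$ are odd.* Interchange so that the two differences of closed ends cancel. Interchanging in both pairs if necessary, assume also that $p=1$.

- If $J$ is even, then $J'$ and $J''$ are odd. Take $(x,y,z)=(0,1,q)$.
- If $J$ is odd and $q=1$, take $(1,0,0)$.
- If $J$ is odd and $q=-1$, take $(1,0,-2)$ when $J''\ge2$. Otherwise $J'\ge2$, and we take $(-1,2,0)$.

*Case 2. At least one of $p$ and $q$ is even.* The condition on closed ends holds for every choice of interchanges, so we may choose the signs of $p$ and $q$ freely.

- If $J$ is odd, make $p,q\ge0$ and take $(1,p-1,q-1)$. Here $|y|\le1$, and $y\ne0$ only if $p$ is even, in which case $J'$ is odd. Hence $|y|\le J'$, and likewise $|z|\le J''$.
- If $J$ is even, $|p|\le J'$ and $|q|\le J''$, make $p\ge0\ge q$ and take $(0,p,q)$.
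- Otherwise $J$ is even and, by symmetry, $|p|>J'$. By parity, $|p|=2$ and $J'=0$. Hence $J\ge2$ and $J''\ge3$. Make $p=2$ and $q\ge0$, and take $(2,0,q-2)$.

This proves the claim.

By (1), also $y\equiv J'$ and $z\equiv J''$ modulo $2$. So we can write
$$J=j_1+j_2,\qquad J'=j_1'+j_2',\qquad J''=j_1''+j_2''$$
with nonnegative integers satisfying $j_1-j_2=x$, $j_1'-j_2'=y$ and $j_1''-j_2''=z$. Then $o(F_i')=j_i+j_i'$ and $o(F_i'')=j_i+j_i''$ for $i=1,2$.

The two numbers $j_i'+j_i''$ have sum at least three and differ by at most two, so both are positive. Each union $F_i'\cup F_i''$ has at most two closed ends. If $j_i>0$, then $J>0$, so $A'$ and $A''$ are joined by an edge. Lemma 13 therefore lets us add $j_i$ edges to $F_i'\cup F_i''$. Call the result $F_i$.

The set $F_i$ has $j_i'$ open ends in $A'$ and $j_i''$ open ends in $A''$. If $j_i'>0$, then $J'>0$, so $T(A')\subseteq T(A)$ by (D2). The same holds for $A''$. Hence $F_i$ is a system in $A$. The pair $(F_1,F_2)$ is balanced and is equivalent to the original pair. ∎

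**Lemma 15.** *Let $A$ be a side, let $u\in T(A)$, and let $v\in T(\bar A)$. Let $P$ and $Q$ be both longest paths or both longest cycles, not necessarily distinct, and suppose that both cross $(A,\bar A)$. Then $u\in V(P)$ or $v\in V(Q)$.*

*Proof.* Suppose that $u\notin V(P)$ and $v\notin V(Q)$. Delete the crossing edges of $P$ and of $Q$. Mark the new ends open and the original ends, if any, closed. Add $u$ to the system of $P$ in $A$, and add $v$ to the system of $Q$ in $\bar A$, each as a one-vertex path with two open ends.

We now have a pair of systems in $A$ and a pair in $\bar A$. The two pairs have the same number $N\ge4$ of open ends. Together they have four closed ends in the case of paths, and none in the case of cycles. By Lemma 14, they are equivalent to balanced pairs $(F_1,F_2)$ in $A$ and $(H_1,H_2)$ in $\bar A$.

Name the systems so that $c(F_1)\ge c(F_2)$ and $c(H_1)\le c(H_2)$. Then, for $i=1,2$, the sum $c(F_i)+c(H_i)$ equals $2$ in the case of paths and $0$ in the case of cycles. In particular, $o(F_1)\equiv o(H_1)\pmod2$. Hence the differences
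$$o(F_1)-o(F_2)=2o(F_1)-N\qquad\text{and}\qquad o(H_1)-o(H_2)=2o(H_1)-N$$
are congruent modulo $4$. Both lie in $[-2,2]$, so they are equal, or else one is $2$ and the other is $-2$. In the latter case $c(H_1)=c(H_2)$, and we interchange $H_1$ and $H_2$. Thus we may assume that $o(F_i)=o(H_i)\ge1$ for $i=1,2$.

The four systems cover $|V(P)|+|V(Q)|+2$ vertices, counted with multiplicity. So for some $i$, the union $F_i\cup H_i$ has more than $|V(P)|$ vertices. Apply Lemma 13 to $F_i$ and $H_i$ with $j=o(F_i)-1$. Exactly one open end remains on each side, and these two ends are adjacent.

In the case of paths, two paths remain, each with one open end, and joining them gives a path longer than $P$. In the case of cycles, one path remains, and joining its ends gives a cycle longer than $P$. Both outcomes are contradictions. ∎

**Theorem 16.** *Every connected distance-hereditary graph $G$ satisfies $\operatorname{lpt}(G)=1$. If $G$ is 2-connected, then also $\operatorname{lct}(G)=1$.*

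*Proof.* Let $\mathcal F$ be the family of longest paths, or of longest cycles. Its members intersect pairwise. By Proposition 1, we may assume that all members cross a tripartition $V_1,V_2,V_3$. Since $G$ is connected, we may name the parts so that $V_1$ is joined by an edge to each of $V_2$ and $V_3$. Choose $u\in T(V_1)$ and $v\in T(\bar V_1)$.

We claim that every member crosses $(V_1,\bar V_1)$. A member that does not must avoid $V_1$ and contain an edge between $V_2$ and $V_3$. By (D1), both ends of this edge are adjacent to $u$. Inserting $u$ between them gives a longer path or cycle, which is impossible.

Lemma 15 now applies to any two members. If some member misses $u$, then every member contains $v$. So one of $u$ and $v$ lies in all members. ∎

## VI. Substar graphs

A *substar graph* is the intersection graph of a family of stars contained in a tree $T$, where single nodes also count as stars. We write $S_v$ for the star of the vertex $v$ and fix a center for each star. The case treated in [3] requires each star to omit at most one neighbor of its center. We impose no such condition.

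For a node $X$ of $T$, let $K_X$ be the clique of vertices whose stars contain $X$. Let $C_X\subseteq K_X$ be the set of vertices whose stars are centered at $X$. For a neighbor $Y$ of $X$, let $B_{X,Y}$ be the set of vertices whose centers lie in the component of $T-X$ containing $Y$. The set $C_X$ and the sets $B_{X,Y}$ partition $V(G)$. The following facts are immediate.

- **(S1)** An edge between $B_{X,Y}$ and $B_{X,Y'}$, where $Y\ne Y'$, has both ends in $K_X$.
- **(S2)** An edge between $C_X$ and $B_{X,Y}$ has both ends in $K_X$ or both ends in $K_Y$.

**Theorem 17.** *Every connected substar graph $G$ satisfies $\operatorname{lpt}(G)=1$.*

*Proof.* Direct an edge $XY$ of $T$ from $X$ to $Y$ if some longest path lies inside $B_{X,Y}$. The sets $B_{X,Y}$ and $B_{Y,X}$ are disjoint, so no edge receives both directions. Since $T$ has fewer edges than nodes, some node $X$ has no outgoing edge. Write $B_Y$ for $B_{X,Y}$.

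No longest path lies inside a single $B_Y$. By (S1), every longest path therefore meets $K_X$.

A longest path with an end in $K_X$, or with an edge inside $K_X$, contains all of $K_X$, since otherwise it could be lengthened. Call the other longest paths *loose*. If there is no loose path, then any vertex of $K_X$ lies in all longest paths.

Let $P$ be loose. By (S1), it has no edge between different sets $B_Y$, so it meets $C_X$. Its ends are not in $C_X$. A *tail* of $P$ is a subpath from a vertex of $C_X$ to an end of $P$ that contains no other vertex of $C_X$. Apart from its first vertex, a tail lies in a single set $B_Y$. By (S2), that first vertex belongs to $K_Y$.

Among all tails of all loose paths, choose a longest one, $W$. Let $x\in C_X\cap K_Y$ be its first vertex, where $W-x$ lies in $B_Y$. We show that $x$ lies in every longest path. Suppose that a longest path $Q$ misses $x$. Then $Q$ is loose.

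If $Q$ meets $B_Y$, then it has an edge between $C_X$ and $B_Y$. By (S2), both ends of this edge lie in $K_Y$. We can insert $x$ between them, a contradiction.

Hence $Q$ avoids $B_Y$, so it is disjoint from $W$. Take a tail $W'$ of $Q$, with first vertex $x'\in C_X$. Replace $W'$ by the edge $x'x$ followed by $W$. The new path has length $|Q|-|W'|+1+|W|>|Q|$, again a contradiction. ∎

## VII. Conclusion and future work

Bounded mim-width forces a bounded transversal of longest paths and longest cycles. The bound is linear in the width, and at rank-width one a single vertex is enough.

These results do not settle the problem for arbitrary graphs. Planar graphs have unbounded mim-width, as do chordal graphs [23], so Theorem 6 gives no constant bound for either class. Our methods also say nothing about whether any three longest paths of an arbitrary connected graph share a vertex.

Within the scope of this paper, three questions remain. We have not shown that a linear dependence on the mim-width is necessary. For convex and biconvex graphs, we have not determined whether the bound $2$ can be lowered to $1$. More generally, we do not know whether every connected graph of mim-width one has a vertex common to all its longest paths. A positive answer would include both Theorem 16 for paths and the biconvex case asked about in [3].
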